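# Ultracold Bosons in Optical Lattice with Dislocations: The Logarithmic Energy of Fractional Flux in the Exact Ground State

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fractional flux that dislocations induce on a two-dimensional (2D) Peierls optical lattice, with no mean-field approximation. For the Bose-Hubbard model at large fixed filling, we prove that two dislocations at distance $R$ with fluxes $\pm\Phi$ raise the ground-state energy by an amount of order $\mathrm{dist}(\Phi,2\pi\mathbb Z)^2\ln R$. The upper and lower bounds are uniform in the system size and independent of the core structure. The lower bound extends to many dislocations and implies a persistent current that grows as $\ln R$.

*Introduction.* — An edge dislocation is the place where an extra row of a crystal ends. Its strain fades with distance, but every circuit around it, however large, records the same Burgers vector $\mathbf B$. A wave of crystal momentum $\mathbf k$ therefore sees an Aharonov-Bohm flux $\mathbf k\cdot\mathbf B$ [1].

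This flux lies behind the protected dislocation modes of topological insulators [2] and of proposed $p$-wave atomic superfluids [3]. In Ginzburg-Landau theory, it attaches a fractional magnetic flux to the dislocations of a non-centrosymmetric superconductor [4].

Optical lattices offer a way to place such defects at will. Zhang, Fan, Shi and Kou [5] proposed to write them with an optical vortex. They showed that uniform Peierls phases $\boldsymbol\phi$ put a flux $\Phi=\boldsymbol\phi\cdot\mathbf B$ on each dislocation, and their mean-field numerics found a fractional vortex in the superfluid order parameter. However, the flux formula is a property of the Hamiltonian and holds equally in a Mott insulator, while mean-field theory assumes the phase rigidity that makes a vortex. It remains to decide whether the exact ground state responds to the flux at arbitrarily large distances.

To our knowledge, existing theorems do not decide this. Logarithmic vortex energies are proved for classical XY models [6]. For quantum bosons, the diamagnetic inequality shows that a flux raises the energy [7], but not by how much. The response to a twist is known in the Gross-Pitaevskii limit [8], where the interaction is scaled with the system size. Condensation in the thermodynamic limit is known for half-filled hard-core bosons, by reflection positivity [9], and recently for the dilute three-dimensional hard-sphere gas [10]. Neither result treats a flux or a dislocation.

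Here we prove the logarithmic law for the quantum Bose-Hubbard model at fixed couplings. The proof uses unpredictable paths [11] and a second moment averaged over them, a method developed for classical spins in Ref. [12] and for bosons in Ref. [10]. Our addition is to insert an extensive number of world lines, each as a *difference* of two routes around the flux. The flux keeps these differences from vanishing, while their second moment cancels exactly except where routes meet.

*The Bose-Hubbard model on 2D Peierls lattice with dislocations.* — We start from a finite square box of $\mathbb Z^2$, called the backbone, and insert disjoint rows and columns. A row consists of consecutive sites $(x,y+\frac12)$ joined by horizontal links. Each of these sites splits a vertical backbone link in two. The unit square just beyond an end of the row is a *core*. There the end site may also be linked to the two opposite corners, and these links count as horizontal. This includes the A-type and B-type cores of Ref. [5]. Columns are defined likewise, and no site has more than six links.

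Each oriented link has a label $\mathbf e_{ij}\in\{\pm\mathbf e_x,\pm\mathbf e_y\}$, with half links counted as full steps. The Hamiltonian is

$$H(\boldsymbol\phi)=-\sum_{\langle ij\rangle}t_{ij}\big(e^{i\boldsymbol\phi\cdot\mathbf e_{ij}}b_j^\dagger b_i+\mathrm{h.c.}\big)+V(n),\qquad V(n)=\frac U2\sum_i(n_i-\nu_i)^2. \tag{1}$$

Up to a constant, this is the usual model [13] with $\mu_i=U(\nu_i-\frac12)$. To allow for strain and a shallow trap, we assume only

$$\bar n\le\nu_i\le2\bar n,\qquad t/2\le t_{ij}\le t. \tag{2}$$

Links in a core may take any value in $[0,t]$. We work in the regime

$$\bar n\ge\varepsilon^{-2}\max\{U/t,\ t^2/U^2\}, \tag{3}$$

where $\varepsilon>0$ is an absolute constant fixed in the proof. Any ratio $U/t>0$ is thus allowed at large enough filling.

Let $E(\boldsymbol\phi)$ be the lowest energy over all particle numbers, $E_0=E(0)$, and $\Delta(\boldsymbol\phi)=E(\boldsymbol\phi)-E_0$. Both energies refer to the same lattice, so $\Delta$ is due to the flux alone. We write $J=\min\{t,U\}$ and $\|\Phi\|=\mathrm{dist}(\Phi,2\pi\mathbb Z)$. The letters $c,C$ denote positive absolute constants.

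The labels around a backbone square sum to zero, except at a core, where they sum to $\mathbf B$. Each core therefore carries the flux $\boldsymbol\phi\cdot\mathbf B$ [5]. We call an annulus $r<|\mathbf x-\mathbf x_0|<2r$ *clean* if it lies in the box, meets no core, and has integer $r\ge256$.

**Theorem 1.** Suppose there are $\mathcal N$ disjoint clean annuli, each enclosing total flux $\pm\Phi$ modulo $2\pi$. Then

$$\Delta(\boldsymbol\phi)\ge cJ\bar n\,\|\Phi\|^2\,\mathcal N. \tag{4}$$

For example, a single dislocation at the center of a large box of side $L$ costs at least $cJ\bar n\|\Phi\|^2\ln L$. The same bound holds per dislocation in a dilute array with fluxes $\pm\Phi$ and spacing $L$.

For the geometry studied in Ref. [5] the logarithm is attained. Let $I=\langle\partial H/\partial\phi_y\rangle$ in a ground state. For A-type and B-type cores, this is the particle current across a line joining them, up to a sign convention.

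**Theorem 2.** Insert one row of $R\ge C$ sites, with both ends at distance at least $R$ from the boundary, and put $\Phi=\phi_y$. Then, for every size of the box,

$$cJ\bar n\,\|\Phi\|^2\ln R\ \le\ \Delta\ \le\ Ct\bar n\,\|\Phi\|^2\ln R. \tag{5}$$

Moreover, for $0<\Phi\le\pi$, we have $I\ge cJ\bar n\,\Phi\ln R$ on a set of fluxes in $[0,\Phi]$ of measure at least $c(J/t)\Phi$.

The two sides of Eq. (5) agree up to an absolute factor throughout $t\le U\le\varepsilon^2t\bar n$. The upper end of this range has the same order as the mean-field Mott threshold [13]. Equation (5) includes the case $\boldsymbol\phi=(0,\pi)$ of Ref. [5].

*Two energy estimates.* — We first enlarge the space of each site to $|m\rangle$, $m\ge-1$. With $m^+=\max\{m,0\}$, set $b|m\rangle=\sqrt{m^+}|m-1\rangle$ and let $b^\dagger$ be its adjoint. Let $K$ be $H(0)$ on this space, with potential $V(m)$. A site with $m=-1$ is frozen under $K$.

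**Lemma 1.** Ground states of Eq. (1) satisfy $\langle n_i\rangle\le9\bar n$. For small $\varepsilon$ and every set $S$ of sites,

$$K-E_0\ge\sum_{i\in S}\Big[\frac U4(m_i-\nu_i)^2-Ct\bar n\Big]. \tag{6}$$

In particular, $K\ge E_0$.

*Proof.* In a ground state $\langle b_i^\dagger[H,b_i]\rangle\ge0$, which gives

$$U\langle n_i(n_i-\nu_i-\tfrac12)\rangle\le\sum_jt_{ij}\sqrt{\langle n_i\rangle\langle n_j\rangle}.$$

At a site where $\langle n_i\rangle$ is largest, this yields $\langle n_i\rangle\le\nu_i+\frac12+6t/U\le9\bar n$.

The set $Q$ of frozen sites is conserved by $K$. Suppose first that $Q\subset S$. On each link touching $S$, use $b_i^\dagger b_j+\mathrm{h.c.}\le m_i^++m_j^+$. Then

$$K\ge H'+\sum_{i\in S}\Big[\frac U2(m_i-\nu_i)^2-6tm_i^+\Big].$$

Here $H'$ is $H(0)$ restricted to the complement of $S$, minus $\sum_{j\notin S}\sum_{i\in S}t_{ij}n_j$. This extra term raises each $\nu_j$ by at most $6t/U$, so a ground state of $H'$ has $\langle n_j\rangle\le15\bar n$.

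Use that state, times $|\lfloor\nu_i\rfloor\rangle$ on $S$, as a trial state for $H(0)$. Since $U\le t\bar n$, we get $E_0\le\inf H'+Ct\bar n|S|$. Also

$$6tm_i^+\le\frac U4(m_i-\nu_i)^2+12t\bar n+\frac{36t^2}{U},$$

and $t^2/U\le t\bar n$. This proves Eq. (6) when $Q\subset S$.

In general, apply the result to $S\cup Q$. The extra terms are at least $U\bar n^2/4-Ct\bar n$, which is nonnegative by Eq. (3). ∎

**Lemma 2.** For every integer $k\ge1$, we have $0\le\Delta(k\boldsymbol\phi)\le k^2\Delta(\boldsymbol\phi)$.

*Proof.* Write a ground state in the occupation basis as $\psi=|\psi|e^{i\theta}$. Then

$$\Delta(\boldsymbol\phi)=\big[\langle|\psi|,H(0)|\psi|\rangle-E_0\big]+\sum_\ell c_\ell(1-\cos x_\ell).$$

The sum runs over hops between configurations. The coefficient $c_\ell\ge0$ depends only on $|\psi|$ and the hop, and $x_\ell$ is the Peierls phase minus the change of $\theta$. Both terms are nonnegative. The trial state $|\psi|e^{ik\theta}$ for $H(k\boldsymbol\phi)$ replaces $x_\ell$ by $kx_\ell$, and $1-\cos kx\le k^2(1-\cos x)$. ∎

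If $\|\Phi\|>0$, the integer $k=\lceil\pi/(2\|\Phi\|)\rceil$ satisfies $\|k\Phi\|\ge\pi/2$ and $k\le\pi/\|\Phi\|$. It therefore suffices to prove Theorem 1 for $\|\Phi\|\ge\pi/2$, which we now assume.

*Random routes around a dislocation.* — Set

$$v=\varepsilon J\bar n,\qquad\delta=1/v.$$

Divide imaginary time $[0,\beta]$ into *windows* of length $\delta$, and group these into *blocks* of 40 windows. A route crosses at most one link in each window.

In a clean annulus, let $w=4^P$ be the largest power of 4 with $w^2\le r$. For $0\le k\le r$, define

$$X(k)=\sum_{p=0}^P4^p\sum_l\xi_{p,l}\,h(8^{-p}k-l),\qquad h(s)=\max\{0,1-|s|\}.$$

The inner sum is over integers $l\ge1$ with $(l+1)8^p\le r$. The $\xi_{p,l}$ are independent and uniform in $[-1,1]^2$. Thus $X(0)=X(r)=0$. Each coordinate of $X$ is bounded by $4w/3$ and changes by at most 4 per step.

For a radius $a\in[5r/4,7r/4]$, put

$$z^\pm(k)=\mathbf x_0+a\Big(\cos\frac{\pi k}r,\ \pm\sin\frac{\pi k}r\Big)+X(k).$$

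In its $k$th block, a route follows a shortest backbone path from the point of $\mathbb Z^2$ nearest $z^\pm(k)$ to the one nearest $z^\pm(k+1)$, and then waits. Ties are broken by a fixed rule. Each coordinate changes by at most 10, so 40 windows suffice even if every link is split.

During this block the route stays within 11 of $z^\pm(k)$ in each coordinate. It therefore stays within $3w$ of the corresponding point on the circle, and well inside the annulus.

A *probe* $\alpha$ is a choice of annulus, radius and starting block. All its routes begin at one space-time point, the *source*, and end at another, the *sink*. Routes of the same sign are homotopic in the annulus, so they have a common Peierls factor $F_\alpha^\pm$. The two signs pass on opposite sides of the flux, and hence

$$|F_\alpha^+-F_\alpha^-|=|1-e^{i\Phi}|\ge1. \tag{7}$$

We take radii spaced by $8w$ and starting times spaced by $4w$ blocks, and keep the probes lying inside $(0,\beta)$. Two probes of equal radius that are active together differ in angle by at least $4\pi w/r$, whatever their signs. So the circle points of distinct probes in one annulus are at least $8w$ apart. Distinct probes therefore never occupy equal or adjacent sites at the same time.

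Each annulus has at least $r/(16w)$ radii, and $r\ge w^2$. The total number $M$ of probes thus satisfies

$$\liminf_{\beta\to\infty}\frac M\beta\ge\frac{\mathcal Nv}{64\cdot40}. \tag{8}$$

**Lemma 3.** Draw two routes of one probe independently, each with either sign. Let $\kappa$ be the number of blocks in which they visit a common site. There is an absolute $\lambda>0$ such that $\mathbb E\,e^{\lambda\kappa}\le2$.

*Proof.* Fix the second route. A contact in block $k$ requires $X(k)$ to lie in a given square of side 44. Call this event $A_k$. Let $\mathcal F_s$ be generated by the $\xi_{p,l}$ with $(l-1)8^p<s$. Then $\mathcal F_0$ is trivial and $A_k\in\mathcal F_k$.

For $k>s$, put $d=\min\{k-s,r-k\}$. If $d\ge2$, choose the largest $p\le P$ with $2\cdot8^p\le d$, and let $l$ be an integer nearest $8^{-p}k$. The variable $\xi_{p,l}$ occurs in $X(k)$ with coefficient at least $4^p/2$, and it is independent of $\mathcal F_s$. Hence $\mathbb P(A_k|\mathcal F_s)\le44^2\,16^{-p}$. Since $w^2>r/16$, we obtain, also for $d<2$,

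$$\mathbb P(A_k|\mathcal F_s)\le C\big[(k-s)^{-4/3}+(1+r-k)^{-4/3}+r^{-1}\big].$$

The sum over $s<k\le r$ is at most an absolute constant $C_0$.

Let $\kappa'=\sum_{k\ge1}\mathbf 1_{A_k}$. Successive conditioning, as in Khas'minskii's lemma, gives $\mathbb E\binom{\kappa'}q\le C_0^q$ for every $q$. Since $\kappa\le1+\kappa'$,

$$\mathbb E\,e^{\lambda\kappa}\le\frac{e^\lambda}{1-C_0(e^\lambda-1)}\le2$$

for small $\lambda$. ∎

*Interference of inserted world lines.* — Let $N$ be the particle number of a ground state of $H(\boldsymbol\phi)$, and let $d_N$ be the dimension of that sector. In the unnormalized basis $\prod_i(b_i^\dagger)^{n_i}|0\rangle$, a hop out of site $i$ has amplitude $n_i$. The world-line expansion [14] reads

$$Z=\mathrm{Tr}_N\,e^{-\beta H(\boldsymbol\phi)}=\int W(\omega)F(\omega)\,d\omega,\qquad W(\omega)=e^{-\int_0^\beta V(n(\tau))d\tau}\prod_{\text{jumps }i\to j}t_{ij}n_i.$$

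Here $\omega$ is a periodic history of occupations, $n_i$ is taken just before the jump, and $F$ is the product of the Peierls factors. The measure $d\omega$ sums over initial states and jump sequences and integrates over jump times.

We also consider *open* histories, in which a particle appears at each source and disappears at each sink. Their weight $W_+$ is the same expression, times $n^{-1/2}$ at each source and $n^{1/2}$ at each sink. In these factors, $n$ includes the particle concerned. In the normalized basis the insertions are the shifts $|n\rangle\mapsto|n\pm1\rangle$, of norm one. Therefore

$$\int W_+\,d\omega\le d_Ne^{-\beta E_0}. \tag{9}$$

Give each jump of a route an independent uniform time in its window, and call the resulting path laws $\mathbb P_\alpha^\pm$. Let $\gamma$ denote one path for each probe. Let $q(\gamma)$ be the density of the signed measure $\prod_\alpha(\mathbb P_\alpha^+-\mathbb P_\alpha^-)$ with respect to the jump times. For an open history, define

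$$u(\omega)=\sum_{\gamma\subset\omega}q(\gamma)\,W(\omega-\gamma).$$

The sum runs over all selections of jumps of $\omega$ that form such paths and leave nonnegative occupations. Wherever $u\ne0$, we have $W_+>0$.

Adding particles to a history is always allowed. The change of variables $\omega=\omega_0+\gamma$ thus gives the exact identity

$$\int uF\,d\omega=Z\prod_\alpha(F_\alpha^+-F_\alpha^-). \tag{10}$$

In the next section we prove that, for small absolute $\varepsilon$,

$$\int\frac{u^2}{W_+}\,d\omega\le d_Ne^{-\beta E_0}e^{-2M}. \tag{11}$$

The Cauchy-Schwarz inequality and Eqs. (7) and (9)–(11) then give

$$e^{-\beta E(\boldsymbol\phi)}\le Z\le d_Ne^{-\beta E_0-M}.$$

Let $\beta\to\infty$ on the fixed lattice. The factor $d_N$ drops out, and Eq. (8) yields $\Delta\ge\mathcal N\varepsilon J\bar n/2560$. With Lemma 2, this proves Theorem 1.

*The second moment.* — Firstly, we factorize the integrand of Eq. (11),

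$$\sum_{\gamma,\gamma'\subset\omega}q(\gamma)q(\gamma')\,\frac{W(\omega-\gamma)W(\omega-\gamma')}{W_+(\omega)}.$$

Regard the paths of $\gamma$ and $\gamma'$ as moving tags, and let $m_i$ be $n_i$ minus the number of tags on site $i$. A site with two tags is called *double*. Both its tags belong to the same probe. The allowed histories have $m_i\ge-1$ on double sites and $m_i\ge0$ elsewhere.

With $m$ taken just before each event, the ratio of weights is the product of the following factors.

- (a) The potential is $V(m)$ minus $U$ times the number of double sites, because $V$ is quadratic.
- (b) A jump $i\to j$ belonging to neither $\gamma$ nor $\gamma'$ has weight $t_{ij}m_i$ if $i$ is not double. If $i$ is double, its weight is $t_{ij}(m_i+1)^2/(m_i+2)=t_{ij}[m_i+1/(m_i+2)]$.
- (c) A jump of one tag leaves $m$ unchanged. Its weight is $1-1/(m_i+2)$ if it leaves a double site $i$, and 1 otherwise.
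- (d) A jump $i\to j$ shared by $\gamma$ and $\gamma'$ has weight $1/[t_{ij}(m_i+2)]$. It raises $m_i$ and lowers $m_j$ by one.
- (e) A source lowers $m$ by one, with weight $(m+1)^{1/2}$. A sink raises it by one, with weight $(m+2)^{-1/2}$.

As *reference* weights we take $e^{-\int V(m)}$, the weight $t_{ij}m_i$ for jumps with $m_i\ge1$ and $m_j\ge0$, the weight 1 for single tag jumps, and (e). They do not depend on the routes. Between sources and sinks they generate the evolution $e^{-\tau K}$.

Everything else expands into five kinds of *corrections*, each attached to a double site $i$:

1. an insertion $U\,d\tau$, from the exponential in (a);
2. a jump $i\to j$ of weight $t_{ij}/(m_i+2)$, for $m_i,m_j\ge0$;
3. a jump $j\to i$ of weight $t_{ij}m_j$, for $m_i=-1$ and $m_j\ge1$;
4. the factor $-1/(m_i+2)$ on a single tag jump;
5. a shared jump, for $m_j\ge0$.

With these rules we may sum over all histories with $m\ge-1$ that begin and end with $m\ge0$. Indeed, the value $-1$ can be produced only on a site that is, or thereby becomes, double. A shared jump out of that site, or a sink, restores $m=0$. The only way to leave $m=-1$ on a non-double site is a single tag jump, whose total weight (c) is then zero.

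Secondly, we use the signs. Fix the history $m$ and the list of corrections, and integrate over the tags. This integral factorizes over probes. A probe with no correction contributes the total mass of

$$(\mathbb P_\alpha^+-\mathbb P_\alpha^-)\otimes(\mathbb P_\alpha^+-\mathbb P_\alpha^-),$$

which is zero. So every surviving term has at least $M$ corrections. We obtain an upper bound by taking absolute values, multiplying each correction by 100, and dividing the result by $100^M$.

Now fix the routes. For each window, let $\mathcal C$ be the set of sites visited in that window by both routes of some probe. Every double site lies in $\mathcal C$, and

$$\sum_{\text{windows}}|\mathcal C|\le80\sum_\alpha\kappa_\alpha.$$

The time of a correction of kind 4 has density at most $2v$, and that of kind 5 has density at most $v^2$. The remaining tag times integrate to at most one. All terms are now nonnegative, so we may allow each correction to occur any number of times in the window, at any site of $\mathcal C$. Resumming gives

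$$\int\frac{u^2}{W_+}d\omega\le100^{-M}\sum_{\text{signs}}\mathbb E\ \mathrm{Tr}_N\prod_{\text{windows}}\exp\Big[\delta\Big(-K+100\sum_{i\in\mathcal C}G_i\Big)\Big]. \tag{12}$$

The product is time ordered, with the operators (e) inserted. The trace is over $N$-particle states with $m\ge0$. There are $4^M$ choices of signs, and $\mathbb E$ averages over routes. All operators act in finite-dimensional sectors, so the expansions converge absolutely.

The operator $G_i$ is the sum of the five corrections at $i$, taken over neighbors $j$. Kind 5 involves only links with $t_{ij}\ge t/2$, since routes avoid the cores. We pass to the normalized basis by dividing basis vectors by $\prod_i\sqrt{m_i^+!}$. With $x\vee1=\max\{x,1\}$, the five matrix elements are at most

$$U,\quad\frac{t\sqrt{m_j+1}}{(m_i+2)\sqrt{m_i\vee1}},\quad t\sqrt{m_j}\,\mathbf 1_{m_i=-1},\quad\frac{2v}{m_i+2},\quad\frac{2v^2\sqrt{(m_i+1)\vee1}}{t(m_i+2)\sqrt{m_j\vee1}}. \tag{13}$$

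In this basis a source has norm at most $\sqrt2$, and a sink has norm at most 1.

Thirdly, we bound the operator in each window. Until $\varepsilon$ is fixed below, no constant depends on it. Put

$$Y_i=\bar n^{-2}\sum_j(m_j-\nu_j)^2,$$

where $j$ runs over $i$ and its neighbors, and set

$$g_0=U+\frac{t+v}{\bar n}+\frac{v^2}{t\bar n},\qquad g_1=t\bar n+\frac{v^2}t.$$

If $Y_i\le\frac14$, all these occupations lie in $[\bar n/2,5\bar n/2]$, and the elements (13) are at most $Cg_0$. If $Y_i>\frac14$, then $m_j+2\le C\bar nY_i$. Since $v\le t\bar n$, the last four elements are then at most $Cg_1Y_i$.

Each correction changes the occupations by at most one. Hence $Y_i(m)\le2Y_i(m')+C/\bar n^2$ for the two states $m,m'$ that it connects, and $g_1/\bar n^2\le g_0$. Using $2|\psi(m)\psi(m')|\le|\psi(m)|^2+|\psi(m')|^2$, we obtain the operator inequality

$$\mathrm{Re}\,G_i\equiv\tfrac12(G_i+G_i^\dagger)\le C(g_0+g_1Y_i).$$

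Apply Eq. (6) to the set consisting of $\mathcal C$ and its neighbors. This gives

$$\mathrm{Re}\sum_{i\in\mathcal C}G_i\le C\Big(g_0+\frac{g_1t}{U\bar n}\Big)|\mathcal C|+\frac{Cg_1}{U\bar n^2}(K-E_0).$$

From Eq. (3), $v=\varepsilon J\bar n$ and $J^2\le tU$, we have

$$g_0\le4\varepsilon v,\qquad\frac{g_1t}{U\bar n}=\frac{t^2}U+\frac{v^2}{U\bar n}\le2\varepsilon v,\qquad\frac{g_1}{U\bar n^2}\le2\varepsilon^2.$$

Therefore

$$\mathrm{Re}\sum_{i\in\mathcal C}G_i\le C_1\varepsilon\big(v|\mathcal C|+K-E_0\big)$$

with an absolute constant $C_1$.

We now fix $\varepsilon$ so small that Lemma 1 holds and $100C_1\varepsilon\le\min\{1,\lambda/80\}$. Since $K\ge E_0$,

$$\mathrm{Re}\Big(-K+100\sum_{i\in\mathcal C}G_i\Big)\le-E_0+\frac{\lambda v}{80}|\mathcal C|.$$

Each window in Eq. (12) thus has norm at most $e^{-\delta E_0+\lambda|\mathcal C|/80}$. The probes are independent, so Lemma 3 bounds Eq. (12) by

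$$d_Ne^{-\beta E_0}\Big(\frac{4\cdot\sqrt2\cdot2}{100}\Big)^M\le d_Ne^{-\beta E_0}e^{-2M}.$$

This proves Eq. (11).

*Energy and current of a dislocation pair.* — We now prove Theorem 2. Around one core, take the annuli with $r=2^p$ and $256\le r\le R/4$. They are clean and disjoint, and their number is at least $\log_2R-C$. Theorem 1 gives the lower bound in Eq. (5).

For the upper bound, place the row at $(x,\frac12)$, $1\le x\le R$. Make the gauge transformation with phase $\phi_xx+\phi_yy$ on $\mathbb Z^2$ and $\phi_xx$ on the row. The link phases become $\Phi\sigma_{ij}$, with $\sigma_{ij}\in\{0,\pm1\}$. Apart from core links, $\sigma$ is nonzero exactly on the links crossing the segment from $(\frac12,\frac14)$ to $(R+\frac12,\frac14)$. So $E$ depends only on $\Phi$ and has period $2\pi$.

Let $\chi_i$ be the signed angle that this segment subtends at site $i$, divided by $2\pi$. It jumps by one across the segment. With the sign chosen to cancel that jump, $f_{ij}=\sigma_{ij}-(\chi_j-\chi_i)$ satisfies

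$$|f_{ij}|\le\frac{CR}{(1+d_1)(1+d_2)},\qquad\sum_{\langle ij\rangle}f_{ij}^2\le C\ln R,$$

where $d_1,d_2$ are the distances to the two cores.

The Hamiltonian at flux $\Phi+s$ is gauge equivalent to the one with phases $\Phi\sigma+sf$. Use a ground state at flux $\Phi$ as a trial state for the latter. The linear term is $sI$, because a change of gauge adds only a commutator with $H$, whose expectation vanishes. Lemma 1 bounds the remainder, and we get

$$E(\Phi+s)\le E(\Phi)+sI+Ct\bar n\,s^2\ln R. \tag{14}$$

At $\Phi=0$ we can choose a real ground state, for which $I=0$. Equation (14) and periodicity then give the upper bound in Eq. (5).

Equation (14) also shows that $E$ is Lipschitz, with $E'=I$ almost everywhere. Taking $s=-\Phi$ gives $I(\Phi)\le Ct\bar n\,\Phi\ln R$ for $0<\Phi\le\pi$. On the other hand,

$$\int_0^\Phi I(\Phi')\,d\Phi'=\Delta(\Phi)\ge cJ\bar n\,\Phi^2\ln R. \tag{15}$$

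The set where $I<\frac c2J\bar n\,\Phi\ln R$ supplies at most half of this lower bound. By the upper bound on $I$, its complement in $[0,\Phi]$ has measure at least $cJ\Phi/(2Ct)$. This completes the proof of Theorem 2.

Equation (5) also holds at fixed particle number, when that number is the one of a ground state of $H(0)$. Fixing the number can only raise $E(\Phi)$, and our trial state conserves it.

*The physical realization.* — The lattice can be written by the vortex-beam interference of Ref. [5], and Peierls phases have been produced by Raman coupling and by periodic driving [15]. A forked interference pattern is strained, and its core changes with the relative phase of the beams. Both theorems tolerate these effects within the assumptions of Eq. (2).

The Peierls phase must follow the label of each link. A constant vector potential in the laboratory frame gives phases $\mathbf q\cdot(\mathbf r_j-\mathbf r_i)$. These are a pure gauge even on a dislocated lattice, and they give $\Delta=0$.

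Link currents can be read out locally [16]. By Eq. (15), their sum across the inserted row, integrated over $\Phi$, measures the flux energy.

*Conclusion.* — We have proved that the fractional flux of a dislocation is felt at every large length scale in the exact Bose-Hubbard ground state. Opposite fluxes have a logarithmic energy and drive a persistent current between their cores. The result requires zero temperature and large filling, and the constants are not optimized. It does not determine the exact coefficient of $\ln R$, and it does not reach the low fillings used in the numerics of Ref. [5].

\* \* \*

[1] K. Kawamura, Z. Phys. B **29**, 101 (1978).

[2] Y. Ran, Y. Zhang and A. Vishwanath, Nat. Phys. **5**, 298 (2009).

[3] A. Bühler *et al.*, Nat. Commun. **5**, 4504 (2014).

[4] A. Kapustin and L. Radzihovsky, arXiv:2201.06583.

[5] X.-H. Zhang, W.-J. Fan, J.-W. Shi and S.-P. Kou, arXiv:1402.4860.

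[6] R. Alicandro, M. Cicalese and M. Ponsiglione, arXiv:0907.5548; R. Badal, M. Cicalese, L. De Luca and M. Ponsiglione, arXiv:1612.03128.

[7] W. Nie, H. Katsura and M. Oshikawa, arXiv:1401.2090.

[8] E. H. Lieb, R. Seiringer and J. Yngvason, Phys. Rev. B **66**, 134529 (2002).

[9] T. Kennedy, E. H. Lieb and B. S. Shastry, Phys. Rev. Lett. **61**, 2582 (1988); M. Aizenman *et al.*, Phys. Rev. A **70**, 023612 (2004).

[10] OpenAI, *Ground-state condensation in the dilute hard-sphere gas*, preprint (2026), github.com/openai/math.

[11] I. Benjamini, R. Pemantle and Y. Peres, Ann. Probab. **26**, 1198 (1998); O. Häggström and E. Mossel, *ibid.* **26**, 1212 (1998).

[12] E. Abbe, L. Massoulié, A. Montanari, A. Sly and N. Srivastava, Math. Stat. Learn. **1**, 227 (2018); C. Garban and T. Spencer, arXiv:2109.01617.

[13] M. P. A. Fisher, P. B. Weichman, G. Grinstein and D. S. Fisher, Phys. Rev. B **40**, 546 (1989).

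[14] N. V. Prokof'ev, B. V. Svistunov and I. S. Tupitsyn, JETP **87**, 310 (1998).

[15] K. Jiménez-García *et al.*, Phys. Rev. Lett. **108**, 225303 (2012); J. Struck *et al.*, *ibid.* **108**, 225304 (2012).

[16] A. Impertro *et al.*, Phys. Rev. Lett. **133**, 063401 (2024).
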